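\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{esint}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\wsc}{\overset{*}{\rightharpoonup}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mbB}{\mathbb{B}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pd}{\partial}

\title{Lower semicontinuity of the strictly continuous extension of functionals with linear growth to the space $\BV$}
\author{Claude}
\date{Autonomous unpublished manuscript}

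\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine exactly when the area-strictly continuous extension
\[
\F[u]=\int_\Omega f(x,u,\nabla u)\;\dd x+\int_\Omega\int_0^1 f^\infty\left(x,u^\theta,\frac{\dd D^su}{\dd|D^su|}\right)\dd\theta\;\dd|D^su|
\]
of a nonnegative functional with linear growth is weakly* lower semicontinuous on $\BV(\Omega;\mbR^m)$. This happens if and only if $f$ is quasiconvex and $f^\infty$ satisfies, at rank-one matrices, a form of Morrey's inequality in which the middle variable is not frozen. No convexity, coercivity or differentiability is assumed. For differentiable $f^\infty$ the new condition is a linear system of differential equations, which extends Hamel's equations from Hilbert's fourth problem to multiple integrals. We also compute the optimal constant, over all weights depending on $u$, in the comparison between the Fonseca--M\"uller jump energy and the energy of one-dimensional transitions. The two agree for all weights precisely when the integrand has the structure of a crossnorm.
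\end{abstract}

\section{Introduction}

To apply the Direct Method to a functional
\[
u\mapsto\int_\Omega f(x,u(x),\nabla u(x))\;\dd x,\qquad u\in\W^{1,1}(\Omega;\mbR^m),
\]
whose integrand grows linearly in the gradient, one first has to give it a value on maps of bounded variation. There are two canonical ways of doing so. The first is extension by continuity. Rindler and Shaw~\cite{RS15} proved that
\begin{equation}\label{eqF}
\F[u]:=\int_\Omega f(x,u,\nabla u)\;\dd x+\int_\Omega\int_0^1 f^\infty\left(x,u^\theta,\frac{\dd D^su}{\dd|D^su|}\right)\dd\theta\;\dd|D^su|
\end{equation}
is the only extension which is continuous under area-strict convergence. Here $f^\infty$ is the recession function of $f$, and $u^\theta$ runs along the straight segment between the two one-sided limits of $u$. The second is relaxation:
\[
\F_{**}[u]:=\inf\Big\{\liminf_{j\to\infty}\F[u_j]:(u_j)\subset\W^{1,1}(\Omega;\mbR^m),\ u_j\wsc u\Big\}.
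\]
The functional $\F$ is explicit and stable under approximation, but it is $\F_{**}$ that is adapted to the existence of minimisers. One would like to know when they are the same.

For quasiconvex $f$, they are known to agree if $m=1$, by work of Dal Maso~\cite{DM80}, and if $f$ does not depend on $u$, see~\cite{ADM92,KR10}. In general, Fonseca and M\"uller~\cite{FM93} showed that $\F_{**}$ assigns to each jump the value of a $d$-dimensional cell problem, and this representation was obtained under natural hypotheses in~\cite{RS19}. Under isotropy assumptions the cell problem reduces to a search for geodesics~\cite{AG91,FR92}, but even for convex integrands it need not be solved by straight segments~\cite{AP93}. As is observed in~\cite{RS15}, it follows that $\F$ is not always lower semicontinuous. To our knowledge, no criterion has been available other than solving the cell problem.

Our main purpose is to give such a criterion. Throughout, $d\geq2$, the set $\Omega\subset\mbR^d$ is a bounded Lipschitz domain, and $f\in\C(\overline\Omega\times\mbR^m\times\mbR^{m\times d})$ satisfies
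\begin{equation}\label{eqassumptions}
0\leq f(x,y,A)\leq C(1+|y|^{d/(d-1)}+|A|),\qquad f^\infty\text{ exists}.
\end{equation}

\begin{theorem}\label{thmmain}
Under assumption~\eqref{eqassumptions}, the following are equivalent:
\begin{enumerate}[(i)]
\item $\F$ is sequentially weakly* lower semicontinuous on $\BV(\Omega;\mbR^m)$;
\item $\F=\F_{**}$ on $\BV(\Omega;\mbR^m)$;
\item $f(x_0,y,\cdot)$ is quasiconvex for all $(x_0,y)$ and, for every $x_0\in\Omega$, the function $g=f^\infty(x_0,\cdot,\cdot)$ satisfies
\begin{equation}\label{eqH}\tag{H}
\int_{\mbR^d}\big[g(\varphi(x),R+\nabla\varphi(x))-g(\varphi(x),R)\big]\;\dd x\geq0
\end{equation}
for every rank-one matrix $R$ and every $\varphi\in\C^\infty(\mbR^d;\mbR^m)$ which is constant outside a compact set.
\end{enumerate}
\end{theorem}

If the first argument of $g$ were frozen, \eqref{eqH} would be quasiconvexity at $R$. Note that this argument is $\varphi(x)$ and not $Rx+\varphi(x)$. As a result, \eqref{eqH} can be linearised by letting $|R|\to\infty$, and this turns it into a local condition.

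\begin{theorem}\label{thmhamel}
Let $f$ be quasiconvex and satisfy~\eqref{eqassumptions}, and let $g=f^\infty(x_0,\cdot,\cdot)$.
\begin{enumerate}[(a)]
\item Suppose that each $g(y,\cdot)$ is differentiable at all rank-one matrices. Then~\eqref{eqH} holds if and only if, for every rank-one $R$ and all $i,j,\alpha$,
\begin{equation}\label{eqhamel}
\frac{\pd}{\pd y_j}\frac{\pd g}{\pd A_{i\alpha}}(y,R)=\frac{\pd}{\pd y_i}\frac{\pd g}{\pd A_{j\alpha}}(y,R)\qquad\text{in }\mathcal{D}'(\mbR^m).
\end{equation}
\item If $d=2$, then, with no differentiability assumption, \eqref{eqH} holds if and only if every rank-one matrix admits a calibration (see Definition~\ref{defcalibration}).
\end{enumerate}
\end{theorem}

For curves, \eqref{eqhamel} is Hamel's characterisation~\cite{H03} of the Finsler metrics whose geodesics are straight lines. For multiple integrals it says strictly more than that straight lines are optimal among one-dimensional transitions, since it also restricts the derivatives of $g$ transversal to the rank-one cone. For instance, if $m\geq2$ and $f=\sqrt{1+Q(y)[A]}$ for a smooth, bounded and uniformly positive family of quadratic forms $Q$, then $\F$ is lower semicontinuous only when $Q$ is constant (Corollary~\ref{correigid}). This is so even if the singular part of $\F$ is just $|D^su|(\Omega)$, see Example~\ref{exdet}. On the other hand, \eqref{eqH} has an infinite-dimensional family of solutions which do depend on $y$ (Example~\ref{excrofton}).

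When~\eqref{eqH} fails, one may try to repair~\eqref{eqF} by replacing each segment with an optimal curve. Let $K_g(y^-,y^+,\nu)$ be the Fonseca--M\"uller energy of a jump from $y^-$ to $y^+$ with unit normal $\nu$, and let $P_g(y^-,y^+,\nu)$ be the least energy of a one-dimensional transition (both are defined in Section~\ref{secprelims}). Put
\begin{equation}\label{eqkappa}
\kappa_g(\nu):=\max\big\{e\cdot\nu:\ e\in\mbR^d,\ g(y,Ae\otimes\nu)\leq g(y,A)\text{ for all }y,A\big\}.
\end{equation}
By a \emph{weight} we mean a smooth positive function on $\mbR^m$ which is constant outside a compact set. Our last result measures exactly how far the repair can fail.

\begin{theorem}\label{thmpaths}
Let $m\geq2$ and let $g\in\C(\mbR^m\times\mbR^{m\times d})$ be quasiconvex and positively $1$-homogeneous in $A$, with $c|A|\leq g(y,A)\leq C|A|$ for some $c,C>0$. Then, for all $y^-\neq y^+$ and all unit vectors $\nu$,
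\[
\inf_{\phi\text{ a weight}}\ \frac{K_{\phi g}(y^-,y^+,\nu)}{P_{\phi g}(y^-,y^+,\nu)}=\kappa_g(\nu).
\]
Moreover, $K_{\phi g}=P_{\phi g}$ identically for every weight $\phi$ if and only if there are norms $\alpha(y,\cdot)$ on $\mbR^m$ and a norm $\beta$ on $\mbR^d$, with dual norm $\beta^*$, such that
\begin{equation}\label{eqcrossnorm}
g(y,a\otimes n)=\alpha(y,a)\beta(n)\qquad\text{and}\qquad g(y,A)\geq\max_{\beta^*(e)\leq1}\alpha(y,Ae).
\end{equation}
\end{theorem}

When $g(y,\cdot)$ is a norm, \eqref{eqcrossnorm} says that it is a reasonable crossnorm on $\mbR^m\otimes\mbR^d$. The lower bound in Theorem~\ref{thmpaths} is the slicing argument behind the isotropic results of~\cite{AG91,FR92}. What is new is that this argument cannot be improved.

The main difficulty in Theorem~\ref{thmmain} is the necessity of~\eqref{eqH}. We test lower semicontinuity with jumps whose height tends to infinity, and we control the cost of their two long ends by means of Busemann functions, a device taken from the geometry of geodesics~\cite{B55}. The calibrations in Theorem~\ref{thmhamel} are of the kind used for partitions by Ambrosio and Braides~\cite{AB90}. Two limitations should be mentioned. Since long jumps are essential to the proof, we say nothing about maps with values in a prescribed bounded set. We also do not know whether Theorem~\ref{thmhamel}(b) holds for $d\geq3$.

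The paper is organised as follows. Section~\ref{secprelims} collects the definitions and the two results from~\cite{RS15,RS19} on which we rely. Theorem~\ref{thmmain} is proved in Section~\ref{secbusemann}. Section~\ref{seccalibrations} contains the proof of Theorem~\ref{thmhamel} and the rigidity result for quadratic forms. Finally, Theorem~\ref{thmpaths} is proved in Section~\ref{secpaths}, which closes with an example.

\section{Preliminaries}\label{secprelims}

\subsection{Facts about the recession function}

We say that $f^\infty$ \textbf{exists} if the limit
\[
f^\infty(x,y,A):=\lim_{\substack{(x',y',A')\to(x,y,A)\\ t\to\infty}}\frac{f(x',y',tA')}{t}
\]
exists at every point of $\overline\Omega\times\mbR^m\times\mbR^{m\times d}$. It is then continuous, and positively $1$-homogeneous in $A$. Let $x_0\in\Omega$ and $g=f^\infty(x_0,\cdot,\cdot)$. By compactness, for every compact set $Y\subset\mbR^m$ and every $\varepsilon>0$ there are $r,C_\varepsilon>0$ such that
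\begin{equation}\label{eqfreeze}
|f(x,y,A)-g(y,A)|\leq\varepsilon|A|+C_\varepsilon,\qquad|f^\infty(x,y,A)-g(y,A)|\leq\varepsilon|A|
\end{equation}
for $|x-x_0|\leq r$, $y\in Y$ and all $A$.

\begin{definition}[Densities]
A \textbf{density} is a continuous function $g\colon\mbR^m\times\mbR^{m\times d}\to\mbR$ which is positively $1$-homogeneous and rank-one convex in $A$, and which satisfies $0\leq g(y,A)\leq C|A|$.
\end{definition}

If $f$ is quasiconvex, then each $f^\infty(x_0,\cdot,\cdot)$ is a density. We write rank-one matrices as $R=a\otimes\nu$ with $a\neq0$ and $|\nu|=1$. Note that $a\mapsto g(y,a\otimes\nu)$ and $n\mapsto g(y,a\otimes n)$ are convex. The next observation is the starting point of the work of Kirchheim and Kristensen~\cite{KK16}.

\begin{lemma}\label{lemsubadditive}
If $h\in\C(\mbR^{m\times d})$ is positively $1$-homogeneous and rank-one convex, then $h(A+R)\leq h(A)+h(R)$ for all $A$ and all $R$ of rank at most one.
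\end{lemma}

\begin{proof}
The convex function $t\mapsto h(A+tR)$ has asymptotic slope $h(R)$ as $t\to+\infty$.
\end{proof}

In particular, a density is Lipschitz in $A$, uniformly in $y$.

\subsection{Facts about the two extensions}

For $u\in\BV(\Omega;\mbR^m)$, we denote the jump set by $\mathcal{J}_u$, its normal by $\nu_u$ and the one-sided limits by $u^\pm$. In~\eqref{eqF}, $u^\theta$ equals $\theta u^++(1-\theta)u^-$ on $\mathcal{J}_u$ and the approximate limit of $u$ elsewhere. A sequence converges \textbf{area-strictly} if it converges in $\Lp^1$ and the quantities $\int_\Omega\sqrt{1+|\nabla u_j|^2}\,\dd x+|D^su_j|(\Omega)$ converge to the corresponding quantity for the limit. Smooth $\W^{1,1}$ maps are area-strictly dense in $\BV$. The mollifications of a $\BV$ map which is constant near $\pd\Omega$ converge to it area-strictly.

\begin{theorem}[{\cite[Theorem~1]{RS15}}]\label{thmcontinuity}
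If $f$ is continuous, $|f(x,y,A)|\leq C(1+|y|^{d/(d-1)}+|A|)$ and $f^\infty$ exists, then the functional~\eqref{eqF} is area-strictly continuous on $\BV(\Omega;\mbR^m)$.
\end{theorem}

\begin{definition}[Jump energies]
Let $g$ be a density, $y^\pm\in\mbR^m$ and $|\nu|=1$. Let $\mbB$ be the unit ball of $\mbR^d$, and $\omega_{d-1}$ the volume of the unit ball of $\mbR^{d-1}$. We define
\begin{align*}
V_g(y^-,y^+,\nu)&:=\int_0^1g\big(y^-+\theta(y^+-y^-),(y^+-y^-)\otimes\nu\big)\;\dd\theta,\\
P_g(y^-,y^+,\nu)&:=\inf_\gamma\int_0^1g(\gamma,\dot\gamma\otimes\nu)\;\dd t,\\
K_g(y^-,y^+,\nu)&:=\inf_w\frac1{\omega_{d-1}}\int_{\mbB}g(w,\nabla w)\;\dd x.
\end{align*}
Here $\gamma$ ranges over absolutely continuous paths from $y^-$ to $y^+$, and $w$ over maps in $\W^{1,1}(\mbB;\mbR^m)$ with trace $y^\pm$ on $\pd\mbB\cap\{\pm x\cdot\nu>0\}$.
\end{definition}

By density, it makes no difference to require $w$ to be bounded and smooth in $\mbB$. The contribution of $\mathcal{J}_u$ to~\eqref{eqF} is
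\begin{equation}\label{eqjumppart}
\int_{\mathcal{J}_u}V_{f^\infty(x,\cdot,\cdot)}(u^-,u^+,\nu_u)\;\dd\mathcal{H}^{d-1}(x).
\end{equation}
We use the following form of the Fonseca--M\"uller theorem.

\begin{theorem}[{\cite[Theorem~A]{RS19}}]\label{thmrelaxation}
If $f$ satisfies~\eqref{eqassumptions} and is quasiconvex in its last variable, then $\F_{**}[u]$ is given by~\eqref{eqF} with $V$ replaced by $K$ in the jump contribution~\eqref{eqjumppart}.
\end{theorem}

\section{Long jumps and Busemann functions}\label{secbusemann}

In this section we prove Theorem~\ref{thmmain}, beginning with the necessity of~\eqref{eqH}. Suppose that $\F$ is sequentially weakly* lower semicontinuous. By Morrey's theorem (see~\cite{D08}), $f$ is quasiconvex. Fix $x_0\in\Omega$ and a unit vector $\nu$, and abbreviate
\[
g:=f^\infty(x_0,\cdot,\cdot),\qquad F(y,a):=g(y,a\otimes\nu),\qquad V(y,z):=V_g(y,z,\nu).
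\]
We write points of $\mbR^d$ as $x=(x',t)$, where $x'\in\nu^\perp$ and $t=x\cdot\nu$. The first lemma says that inserting a thin layer into a jump cannot lower its energy.

\begin{lemma}\label{lemlayer}
Let $h>0$ and let $v\colon\nu^\perp\times[0,h]\to\mbR^m$ be Lipschitz, and periodic in $x'$ with a cube $S$ as its period cell. Then, for all $y^\pm\in\mbR^m$,
\begin{equation}\label{eqlayer}
V(y^-,y^+)\leq\fint_S\left[V(y^-,v(x',0))+\int_0^hg(v,\nabla v)\;\dd t+V(v(x',h),y^+)\right]\dd x'.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $x_0=0$. Let $Y$ be a compact convex set containing $y^\pm$ and the range of $v$. Given $\varepsilon>0$, choose $r<\operatorname{dist}(0,\pd\Omega)$ as in~\eqref{eqfreeze}, and let $D\subset\nu^\perp$ be the ball of radius $r/2$ about the origin. Let $u=y^\pm$ on $\Omega\cap\{\pm t>0\}$, and set
\[
u_k(x):=\begin{cases}v(kx)&\text{if }x\in D\times(0,h/k),\\ u(x)&\text{otherwise.}\end{cases}
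\]
Then $(u_k)$ is bounded in $\BV$ and $u_k\wsc u$. The lateral boundary of $D\times(0,h/k)$ contributes $O(1/k)$ to $\F[u_k]$, and so does the constant $C_\varepsilon$ in~\eqref{eqfreeze}. Let $\Delta$ be the right-hand side of~\eqref{eqlayer} minus its left-hand side. By~\eqref{eqfreeze}, the homogeneity of $g$ and the periodicity of $v$,
\[
0\leq\liminf_{k\to\infty}\big(\F[u_k]-\F[u]\big)\leq\mathcal{H}^{d-1}(D)\,(\Delta+C\varepsilon),
\]
where $C$ depends only on $v$ and $y^\pm$. Hence $\Delta\geq0$.
\end{proof}

Taking $v$ to be constant, we see that $V$ satisfies the triangle inequality. Since $0\leq V(y,z)\leq C|y-z|$, it is Lipschitz in each variable. By its definition, $V$ is also additive along straight segments.

We now send $y^\pm$ to infinity along a line. Call $a\in\mbR^m\setminus\{0\}$ \textbf{regular} (for $g$ and $\nu$) if $F(y,\cdot)$ is differentiable at $a$ for almost every $y$. Each $F(y,\cdot)$ is convex, so almost every $a$ is regular by Fubini's Theorem. The key point is that the forward and backward Busemann functions of a regular line coincide.

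\begin{lemma}\label{lembusemann}
Let $a$ be regular. There is a Lipschitz function $B\colon\mbR^m\to\mbR$ such that
\begin{equation}\label{eqexcess}
V(-La,p)+V(q,La)-V(-La,La)\to B(p)-B(q)\qquad\text{as }\mathbb{N}\ni L\to\infty,
\end{equation}
locally uniformly in $p,q\in\mbR^m$, and such that
\begin{equation}\label{eqalong}
B(y+ha)-B(y)=\int_0^hF(y+ta,a)\;\dd t\qquad\text{for all }y\in\mbR^m,\ h>0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $V(p,\cdot)$ is differentiable at $y\neq p$, with gradient $\xi$. The triangle inequality gives $V(p,y+tb)-V(p,y)\leq V(y,y+tb)$, and hence $\xi\cdot b\leq F(y,b)$ for all $b$. By additivity along segments, equality holds for $b=y-p$. Thus $\xi$ belongs to the subdifferential $\pd F(y,y-p)$, taken in the second variable. In the same way, $-\nabla_yV(y,q)\in\pd F(y,q-y)$ for almost every $y$.

Consider the uniformly Lipschitz functions
\[
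B_L^-(y):=V(-La,y)-V(-La,0),\qquad B_L^+(y):=V(0,La)-V(y,La),
\]
which vanish at $0$. By the above and by homogeneity, for almost every $y$ and all large $L$,
\[
\nabla B_L^-(y)\in\pd F(y,a+y/L),\qquad\nabla B_L^+(y)\in\pd F(y,a-y/L).
\]
As $a$ is regular, both gradients converge to $\nabla_aF(y,a)$ almost everywhere. Therefore $B_L^-$ and $B_L^+$ converge locally uniformly to one and the same function $B$, and $\nabla B=\nabla_aF(\cdot,a)$. Since $V(-La,La)=V(-La,0)+V(0,La)$, the left-hand side of~\eqref{eqexcess} equals $B_L^-(p)-B_L^+(q)$, and~\eqref{eqexcess} follows. Finally, $\nabla B(y)\cdot a=F(y,a)$ almost everywhere. This gives~\eqref{eqalong} for almost every $y$, and then for every $y$ by continuity.
\end{proof}

\begin{proposition}\label{propnecessary}
The density $g$ satisfies~\eqref{eqH}.
\end{proposition}

\begin{proof}
Let $R=a\otimes\nu$. By continuity we may assume that $a$ is regular. Take $y^\pm=\pm La$ in~\eqref{eqlayer} and let $L\to\infty$. By~\eqref{eqexcess}, every $v$ as in Lemma~\ref{lemlayer} satisfies
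\begin{equation}\label{eqfreelayer}
\int_S\int_0^hg(v,\nabla v)\;\dd t\;\dd x'\geq\int_S\big[B(v(x',h))-B(v(x',0))\big]\;\dd x'.
\end{equation}
Let $\varphi$ be as in~\eqref{eqH}. Choose a cube $T=S\times I$ which contains the support of $\nabla\varphi$ in its interior, and extend $\varphi$ periodically from $T$ to $\mbR^d$. For $\tau\in I$, apply~\eqref{eqfreelayer} to
\[
v(x',t):=\varphi(x',\tau+t)+ta,\qquad\text{so that}\qquad\nabla v(x',t)=R+\nabla\varphi(x',\tau+t).
\]
Integrating over $\tau\in I$, and using periodicity and then~\eqref{eqalong}, we obtain
\[
\int_0^h\int_Tg(\varphi+ta,R+\nabla\varphi)\;\dd x\;\dd t\geq\int_T\big[B(\varphi+ha)-B(\varphi)\big]\;\dd x=\int_0^h\int_Tg(\varphi+ta,R)\;\dd x\;\dd t.
\]
It remains to divide by $h$ and let $h\downarrow0$.
\end{proof}

For the converse, we close up a competitor for the cell problem by running back along the straight segment. In~\eqref{eqH}, this return is counted with a negative sign.

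\begin{proposition}\label{propsufficient}
If a density $g$ satisfies~\eqref{eqH}, then $K_g\geq V_g$.
\end{proposition}

\begin{proof}
Let $a:=y^+-y^-\neq0$, $R:=a\otimes\nu$ and $V:=V_g(y^-,y^+,\nu)$. The integrand
\[
G(y,A):=g(y,R+A)-g(y,R)
\]
is continuous, and it satisfies $|G|\leq C(1+|A|)$, $G(y,0)=0$ and $G^\infty=g$. Moreover, $G\leq g$ by Lemma~\ref{lemsubadditive}. Let $\mathcal{G}$ be the functional~\eqref{eqF} associated with $G$. By~\eqref{eqH}, mollification and Theorem~\ref{thmcontinuity} on a large ball, $\mathcal{G}[\varphi]\geq0$ for every $\varphi\in\BV_{\mathrm{loc}}(\mbR^d;\mbR^m)$ which is constant outside a compact set.

Let $w$ be a competitor for $K_g(y^-,y^+,\nu)$. For $N\in\mathbb{N}$, let $S_N\subset\nu^\perp$ be a cube of side $2N$, and set
\[
\varphi(x',t):=\begin{cases}y^+&\text{if }x'\in S_N,\ 0<t<1,\\ y^+-(t-1)a&\text{if }x'\in S_N,\ 1\leq t<2,\\ y^-&\text{otherwise.}\end{cases}
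\]
Choose $N^{d-1}$ disjoint open unit balls contained in $S_N\times\mbR$ and centred on $\{t=0\}$. In each of them, replace $\varphi$ by the corresponding translate of $w$. No jump is created on their boundaries. We add up the contributions to $\mathcal{G}[\varphi]$:
\begin{itemize}
\item each ball contributes at most $\int_{\mbB}g(w,\nabla w)\,\dd x$;
\item the remaining jump on $\{t=0\}$ contributes $(2^{d-1}-\omega_{d-1})N^{d-1}V$;
\item on $S_N\times(1,2)$ we have $\nabla\varphi=-R$ and $G(\varphi,\nabla\varphi)=-g(\varphi,R)$, which gives $-2^{d-1}N^{d-1}V$;
\item the jump on $\pd S_N\times(0,2)$ contributes $O(N^{d-2})$.
\end{itemize}
Dividing by $N^{d-1}$ and letting $N\to\infty$, we find that $\int_{\mbB}g(w,\nabla w)\,\dd x\geq\omega_{d-1}V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
That (i) implies (iii) is Morrey's theorem together with Proposition~\ref{propnecessary}.

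Assume (iii). Theorem~\ref{thmrelaxation} and Proposition~\ref{propsufficient} give $\F_{**}\geq\F$. The reverse inequality follows from Theorem~\ref{thmcontinuity} and the area-strict density of $\W^{1,1}$. This proves (ii).

Assume (ii), and let $u_j\wsc u$ in $\BV(\Omega;\mbR^m)$. By Theorem~\ref{thmcontinuity} and area-strict density, there is a bounded sequence $(v_j)$ in $\W^{1,1}(\Omega;\mbR^m)$ with $\|v_j-u_j\|_{\Lp^1}\to0$ and $\F[v_j]-\F[u_j]\to0$. Then $v_j\wsc u$, so that $\liminf_j\F[u_j]\geq\F_{**}[u]=\F[u]$. This proves (i).
\end{proof}

\section{Calibrations and Hamel's equations}\label{seccalibrations}

The purpose of this section is to make~\eqref{eqH} explicit. For a Lipschitz map $\Phi\colon\mbR^m\to\mbR^d$, let $\sigma_\Phi$ be the $m\times d$ matrix field with entries $\pd\Phi_\alpha/\pd y_i$.

\begin{definition}[Calibrations]\label{defcalibration}
Let $g$ be a density. A \textbf{calibration} of a rank-one matrix $R$ is a Lipschitz map $\Phi\colon\mbR^m\to\mbR^d$ such that, for almost every $y$,
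\[
\sigma_\Phi(y):A\leq g(y,A)\quad\text{for all }A,\qquad\sigma_\Phi(y):R=g(y,R).
\]
\end{definition}

\begin{lemma}\label{lemcalibration}
If every rank-one matrix has a calibration, then~\eqref{eqH} holds.
\end{lemma}

\begin{proof}
Let $\Phi$ calibrate $R$, and let $Z$ be the null set of points at which $\Phi$ is not differentiable or the conditions of Definition~\ref{defcalibration} fail. By Fubini's Theorem, for almost every $z\in\mbR^m$ we have $\varphi(x)+z\notin Z$ for almost every $x$. For such $z$,
\[
g(\varphi+z,R+\nabla\varphi)-g(\varphi+z,R)\geq\sigma_\Phi(\varphi+z):\nabla\varphi=\operatorname{div}\Phi(\varphi+z)\qquad\text{a.e.}
\]
The right-hand side has integral zero. Letting $z\to0$ gives~\eqref{eqH}.
\end{proof}

In the other direction, we linearise. For rank-one $R$, put
\[
g_R(y,A):=\lim_{t\to\infty}\big[g(y,tR+A)-g(y,tR)\big].
\]
By Lemma~\ref{lemsubadditive}, the expression in brackets is nonincreasing in $t\geq0$. By homogeneity, $g_R(y,\cdot)$ is the one-sided directional derivative of $g(y,\cdot)$ at $R$. It follows that $g_R$ is upper semicontinuous, and that it is positively $1$-homogeneous, rank-one convex and uniformly Lipschitz in $A$. Furthermore,
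\begin{equation}\label{eqgR}
g_R\leq g,\qquad g_R(y,R)=g(y,R).
\end{equation}

\begin{lemma}\label{lempotential}
Let the density $g$ satisfy~\eqref{eqH}. For every rank-one $R$ and every unit vector $e\in\mbR^d$, there is a Lipschitz function $\Phi_e\colon\mbR^m\to\mbR$ such that, for almost every $y$,
\[
\nabla\Phi_e(y)\cdot b\leq g_R(y,b\otimes e)\qquad\text{for all }b\in\mbR^m.
\]
\end{lemma}

\begin{proof}
By mollification, \eqref{eqH} holds for Lipschitz maps $\varphi$ which are constant outside a compact set. Replacing $R$ by $tR$ and letting $t\to\infty$, we get $\int g_R(\varphi,\nabla\varphi)\,\dd x\geq0$.

Let $\gamma\colon\mbR\to\mbR^m$ be Lipschitz and vanish outside $[0,1]$. Let $\zeta_N$ be a $1$-Lipschitz cut-off function on $e^\perp$, equal to $1$ on the ball of radius $N$ and to $0$ outside the ball of radius $N+1$. We test with $\varphi(x'+te):=\zeta_N(x')\gamma(t)$, divide by $N^{d-1}$ and let $N\to\infty$. This yields
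\begin{equation}\label{eqloops}
\int_0^1g_R(\gamma,\dot\gamma\otimes e)\;\dd t\geq0.
\end{equation}
Define $\Phi_e(y)$ as the infimum of the same integral over Lipschitz paths from $0$ to $y$. Closing such a path with a segment and using~\eqref{eqloops} shows that $\Phi_e(y)\geq-C|y|$. Appending a segment shows that
\[
\Phi_e(y+hb)-\Phi_e(y)\leq\int_0^hg_R(y+tb,b\otimes e)\;\dd t\qquad\text{for }h>0.
\]
Hence $\Phi_e$ is Lipschitz. Since $g_R$ is upper semicontinuous, the required inequality holds wherever $\Phi_e$ is differentiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmhamel}]
(a) Here $g_R(y,A)=\sigma(y):A$, where $\sigma:=\nabla_Ag(\cdot,R)$ is bounded and measurable. If~\eqref{eqH} holds, then Lemma~\ref{lempotential} gives $\nabla\Phi_e=\sigma e$ almost everywhere, for every $e$. The columns of $\sigma$ are thus gradients, which is~\eqref{eqhamel}. Conversely, \eqref{eqhamel} implies that $\sigma=\sigma_\Phi$ for some Lipschitz map $\Phi$. This is a calibration by~\eqref{eqgR}, and Lemma~\ref{lemcalibration} applies.

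(b) By Lemma~\ref{lemcalibration}, we only need to construct a calibration of $R=a\otimes\nu$ from~\eqref{eqH}. Assume first that $a$ is regular, and let $e$ be a unit vector orthogonal to $\nu$. For almost every $y$, the function $p\mapsto g_R(y,p\otimes\nu)$ is linear, and so it equals $\nabla\Phi_\nu(y)\cdot p$. Since $d=2$, every matrix has the form $A=p\otimes\nu+b\otimes e$. Applying Lemma~\ref{lemsubadditive} to $g_R(y,\cdot)$, we find that
\[
g(y,A)\geq g_R(y,A)\geq g_R(y,b\otimes e)-g_R(y,-p\otimes\nu)\geq\nabla\Phi_e(y)\cdot b+\nabla\Phi_\nu(y)\cdot p.
\]
For $A=R$ there is equality, by~\eqref{eqgR}. Hence $\Phi:=\Phi_\nu\nu+\Phi_ee$ is a calibration.

For general $a$, take regular $a_k\to a$ and calibrations of $a_k\otimes\nu$ which vanish at $0$. These are uniformly Lipschitz, so a subsequence converges locally uniformly, with gradients converging weakly* in $\Lp^\infty$. The conditions of Definition~\ref{defcalibration} are linear in the gradient and pass to the limit.
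\end{proof}

For the most familiar integrands of area type, the criterion leaves no room for dependence on $y$.

\begin{corollary}\label{correigid}
Let $m\geq2$, and let $f$ be quasiconvex and satisfy~\eqref{eqassumptions}. Suppose that $f^\infty(x,y,A)=\sqrt{Q(y)[A]}$, where $Q$ is a smooth family of quadratic forms with $c|A|^2\leq Q(y)[A]\leq C|A|^2$ for some $c,C>0$. Then $\F$ is sequentially weakly* lower semicontinuous if and only if $Q$ is constant.
\end{corollary}

\begin{proof}
If $Q$ is constant, then~\eqref{eqhamel} is trivial. Conversely, assume~\eqref{eqhamel}, so that calibrations exist. Fix $\nu$ and consider the Riemannian metric $a\mapsto Q(y)[a\otimes\nu]$ on $\mbR^m$. If $\Phi$ calibrates $a\otimes\nu$, then the function $\Phi\cdot\nu$ shows that all segments in direction $a$ minimise length. By Beltrami's Theorem (see~\cite{B55}), a Riemannian metric whose geodesics are straight lines has constant curvature. Our metric is bi-Lipschitz equivalent to the Euclidean one, so it is complete with Euclidean volume growth. It must therefore be isometric to Euclidean space. The isometry maps lines onto lines and is thus affine. We conclude that $Q(y)[a\otimes\nu]$ does not depend on $y$.

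Write $Q(y)[A]-Q(0)[A]=\sum N_{i\alpha,k\beta}(y)A_{i\alpha}A_{k\beta}$ with $N_{i\alpha,k\beta}=N_{k\beta,i\alpha}$. As this form vanishes on rank-one matrices, $N_{i\alpha,k\beta}$ is antisymmetric in $(i,k)$. Since $g(y,R)$ is independent of $y$ and the rank-one matrices span $\mbR^{m\times d}$, the system~\eqref{eqhamel} says that $\pd_jN_{i\alpha,k\beta}$ is symmetric in $(i,j)$. A tensor which is symmetric in $(i,j)$ and antisymmetric in $(i,k)$ is zero. Hence $N$ is constant.
\end{proof}

Outside the quadratic class there are many solutions. The following is a version of Busemann's integral-geometric construction for Hilbert's fourth problem, see~\cite{P79}.

\begin{example}\label{excrofton}
Let $h\colon\mathbb{S}^{m-1}\times\mbR\to(0,\infty)$ be bounded and continuous, and let
\[
g(y,A):=\int_{\mathbb{S}^{m-1}}h(\xi,\xi\cdot y)\,|A^\top\xi|\;\dd\xi.
\]
Then $a\otimes\nu$ is calibrated by
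\[
\Phi(y):=\nu\int_{\mathbb{S}^{m-1}}\operatorname{sgn}(\xi\cdot a)\int_0^{\xi\cdot y}h(\xi,s)\;\dd s\;\dd\xi.
\]
Thus $\F=\F_{**}$ for every quasiconvex $f$ which satisfies~\eqref{eqassumptions} and has $f^\infty=g$.
\end{example}

\section{Curved paths and an optimal constant}\label{secpaths}

This section contains the proof of Theorem~\ref{thmpaths}. Let $g$ be as in that theorem; then so is $\phi g$, for every weight $\phi$. We extend $K_g$ to a positively $1$-homogeneous function of the normal.

Since $g$ is coercive, the weak* relaxation of $\int g(u,\nabla u)\,\dd x$ equals its $\Lp^1$ relaxation. It is therefore lower semicontinuous under $\Lp^1$ convergence, and it is given by Theorem~\ref{thmrelaxation}. This has two standard consequences:
\begin{equation}\label{eqKfacts}
K_g\leq P_g,\qquad K_g(y^-,y^+,n_1+n_2)\leq K_g(y^-,y^+,n_1)+K_g(y^-,y^+,n_2).
\end{equation}
For the first, approximate a flat jump by the maps $\gamma(kx\cdot\nu)$. For the second, approximate it by two-valued maps which jump across fine staircases with normals in the directions $n_1$ and $n_2$; if these are parallel, the inequality follows from $K_g\geq0$.

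To make the ratio $K_{\phi g}/P_{\phi g}$ small, we concentrate the weight on a thin wall in $\mbR^m$ which separates $y^-$ from $y^+$. The wall is provided by the following lemma.

\begin{lemma}\label{lemwall}
Let $m\geq2$, let $y^-,y^+,y_1,\dots,y_J\in\mbR^m$ be distinct, and let $\ell_1,\dots,\ell_J\in\mbR^m\setminus\{0\}$. There is a diffeomorphism $\chi$ of $\mbR^m$, equal to the identity outside a compact set, such that $s:=|\chi|^2-1$ satisfies
\[
s(y^-)<0<s(y^+),\qquad s(y)=\ell_j\cdot(y-y_j)\quad\text{for }y\text{ near }y_j.
\]
\end{lemma}

\begin{proof}
Choose distinct points $z_j$ on the unit sphere. The functions $|z|^2-1$ near $z_j$ and $\ell_j\cdot(y-y_j)$ near $y_j$ can be completed to local coordinate systems centred at these points. Identifying these systems gives local diffeomorphisms with the required property. Since $m\geq2$, they can be made orientation preserving by reflecting one of the other coordinates. Near $y^-$ and $y^+$, take translations to points inside and outside the sphere respectively. By the Disc Theorem~\cite[Chapter~8]{H76}, orientation-preserving embeddings of finitely many disjoint closed balls into $\mbR^m$, with disjoint images, extend to a diffeomorphism which is the identity outside a compact set.
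\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmpaths}]
Fix $y^\pm$ and $\nu$, write $\kappa=\kappa_g(\nu)$, and let $E$ be the set of vectors $e$ which are admissible in~\eqref{eqkappa}. This set is compact and contains a neighbourhood of $0$, so $\kappa>0$. Taking $A=a\otimes\nu$ shows that $\kappa\leq1$.

\emph{Step 1: the lower bound.} Take $e\in E$ with $e\cdot\nu=\kappa$, and let $w$ be a competitor for $K_{\phi g}$. For almost every $z\in\mbB\cap\nu^\perp$, the path $\gamma_z(t):=w(z+te)$ is absolutely continuous and runs from $y^-$ to $y^+$. The map $(z,t)\mapsto z+te$ has Jacobian $\kappa$, so
\[
\int_{\mbB}\phi(w)g(w,\nabla w)\;\dd x\geq\kappa\int_{\mbB\cap\nu^\perp}\int\phi(\gamma_z)g(\gamma_z,\dot\gamma_z\otimes\nu)\;\dd t\;\dd z\geq\kappa\,\omega_{d-1}P_{\phi g}(y^-,y^+,\nu).
\]

\emph{Step 2: a dual description of $\kappa$.} Put $g^*(y,\ell):=\sup_{a\neq0}\ell\cdot a/g(y,a\otimes\nu)$, which is a continuous function. By convexity, $g(y,a\otimes\nu)=\sup\{\ell\cdot a:g^*(y,\ell)<1\}$. Hence $E=\{e:e\cdot n\leq1\text{ for all }n\in\mathcal{N}\}$, where
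\[
\mathcal{N}:=\{A^\top\ell:\ g(y,A)<1\text{ and }g^*(y,\ell)<1\text{ for some }y\}
\]
is a neighbourhood of $0$. By the Bipolar Theorem, $\nu/\kappa$ lies in the closed convex hull of $\mathcal{N}$. Fix $\kappa'>\kappa$. Then $\nu/\kappa'$ lies in the convex hull of $\mathcal{N}$. Absorbing the coefficients into the matrices, we find finitely many $y_j,A_j,\ell_j$ such that
\begin{equation}\label{eqdecomposition}
\nu=\sum_jn_j,\qquad n_j:=A_j^\top\ell_j\neq0,\qquad g^*(y_j,\ell_j)<1,\qquad\sum_jg(y_j,A_j)<\kappa'.
\end{equation}
These conditions are open in the $y_j$, so we may assume that the points $y_j$ and $y^\pm$ are all distinct.

\emph{Step 3: the weight.} Let $\chi$ and $s$ be as in Lemma~\ref{lemwall}. Choose a smooth function $M$ with $M(y)\geq g^*(y,\nabla s(y))$ everywhere and $M=1$ near each $y_j$. Let $0<\delta<\min\{1/2,|s(y^-)|,|s(y^+)|\}$, let $\rho_\delta\in\C_c^\infty((-\delta,\delta))$ be nonnegative with integral $1$, and define the weight
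\[
\phi_\delta(y):=\delta+M(y)\rho_\delta(s(y)).
\]
Then $\phi_\delta(y)g(y,a\otimes\nu)\geq\rho_\delta(s(y))\nabla s(y)\cdot a$. Integrating along any path from $y^-$ to $y^+$ gives
\begin{equation}\label{eqPlower}
P_{\phi_\delta g}(y^-,y^+,\nu)\geq1.
\end{equation}
We shall also need two upper bounds for $P_{\phi_\delta g}$. They hold for every unit normal, with $C$ independent of $\delta$, and they are obtained by using radial segments and circular arcs in the coordinates $\chi$.
\begin{itemize}
\item The cost of passing between $y^\pm$ and a point of $\{s=\pm\delta\}$ is at most $C\delta$. Indeed, these points are joined by a path of bounded length in $\{\pm s\geq\delta\}$, where $\phi_\delta=\delta$.
\item The cost of passing between two points of $\{|s|\leq\delta\}$ is at most $C$. Indeed, one can move radially to $\{s=\delta\}$, then along this hypersurface, and then radially back. Each radial piece costs at most $C\int_{-\delta}^\delta(\delta+\rho_\delta)$.
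\end{itemize}

\emph{Step 4: the competitors.} Fix $j$, and use orthonormal coordinates $x=(x',t)$ with $t=x\cdot n_j/|n_j|$. Take $r>0$ so small that
\[
M(y_j+A_jx)=1\quad\text{and}\quad s(y_j+A_jx)=\ell_j\cdot A_jx=|n_j|t\qquad\text{for }x\in[-r,r]^d.
\]
Let $g_j$ be the maximum of $g(y_j+A_jx,A_j)$ over this cube. By~\eqref{eqdecomposition}, we can fix one such $r$ for all $j$ with $\sum_jg_j<\kappa'$. For $\delta$ so small that $h:=\delta/|n_j|<r$, define
\[
u(x',t):=\begin{cases}y^-&\text{if }t<-h,\\ y_j+A_jx&\text{if }|t|<h,\\ y^+&\text{if }t>h,\end{cases}\qquad x'\in(-r,r)^{d-1},
\]
and extend $u$ periodically in $x'$. We estimate the relaxed energy of $u$ for the integrand $\phi_\delta g$, per unit area of $\{t=0\}$. The absolutely continuous part is at most
\[
g_j\int_{-h}^h\big(\delta+\rho_\delta(|n_j|t)\big)\;\dd t=\frac{(1+2\delta^2)g_j}{|n_j|}.
\]
For the jumps, we use $K\leq P$ and the bounds from Step~3. The jumps on $\{t=\pm h\}$ cost at most $C\delta$. Those between neighbouring period cells have area at most $Ch/r$ per unit area, and so they cost at most $Ch/r$.

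As $k\to\infty$, the maps $u(kx)$ converge in $\Lp^1_{\mathrm{loc}}$ to the flat jump from $y^-$ to $y^+$ across $\{t=0\}$. By lower semicontinuity of the relaxed energy,
\[
K_{\phi_\delta g}(y^-,y^+,n_j)\leq g_j+C'\delta,
\]
with $C'$ independent of $\delta$. We sum over $j$ and use~\eqref{eqKfacts} to get $K_{\phi_\delta g}(y^-,y^+,\nu)<\kappa'$ for small $\delta$. Together with~\eqref{eqPlower} and Step~1, this proves the first assertion.

\emph{Step 5: the case of equality.} We have shown that $K_{\phi g}=P_{\phi g}$ for all weights if and only if $\kappa_g(\nu)=1$ for all $\nu$. If~\eqref{eqcrossnorm} holds, choose $e_0$ with $\beta^*(e_0)=1$ and $e_0\cdot\nu=\beta(\nu)$. Then $e_0/\beta(\nu)$ is admissible in~\eqref{eqkappa}, so $\kappa_g(\nu)=1$.

Conversely, suppose that for every $\nu$ there is an admissible $e_\nu$ with $e_\nu\cdot\nu=1$. For $a\neq0$, the convex function $\beta_{y,a}(n):=g(y,a\otimes n)$ satisfies
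\[
\beta_{y,a}(n)\geq g\big(y,(e_\nu\cdot n)a\otimes\nu\big)\geq(e_\nu\cdot n)\,\beta_{y,a}(\nu),
\]
with equality at $n=\nu$. Thus $\nabla\log\beta_{y,a}(\nu)=e_\nu$ wherever this gradient exists. By homogeneity, any two of the locally Lipschitz functions $\log\beta_{y,a}$ have the same gradient almost everywhere on the connected set $\mbR^d\setminus\{0\}$. They therefore differ by a constant, and $g(y,a\otimes n)=\alpha(y,a)\beta(n)$ with convex, positively $1$-homogeneous factors. Since $a\otimes n=(-a)\otimes(-n)$, the ratio $\beta(-n)/\beta(n)$ is constant, and hence equal to $1$. So $\beta$ and $\alpha(y,\cdot)$ are norms.

Finally, if $\beta$ is differentiable at $\nu$, then $e_\nu=\nabla\beta(\nu)/\beta(\nu)$, and admissibility reads $g(y,A)\geq\alpha(y,A\nabla\beta(\nu))$. The closed convex hull of these gradients is the unit ball of $\beta^*$, which gives~\eqref{eqcrossnorm}.
\end{proof}

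We finish with an example. It shows that neither question studied in this paper can be decided from the values of $f^\infty$ on rank-one matrices, although these values determine both $V$ and $P$.

\begin{example}\label{exdet}
Let $d=m=2$, let $\lambda\in\C^\infty(\mbR^2)$ satisfy $\sup|\lambda|<1$, and let
\[
f(y,A):=\sqrt{|A|^2+2\lambda(y)\det A}.
\]
Each $f(y,\cdot)$ is a Euclidean norm which agrees with $|\cdot|$ on rank-one matrices. Hence $P_f=V_f=|y^+-y^-|$, so that straight segments are optimal among all one-dimensional transitions. By Alberti's Rank-One Theorem~\cite{A93},
\[
\F[u]=\int_\Omega\sqrt{|\nabla u|^2+2\lambda(u)\det\nabla u}\;\dd x+|D^su|(\Omega).
\]
Nevertheless, Corollary~\ref{correigid} shows that $\F$ is weakly* lower semicontinuous only if $\lambda$ is constant.

If $\lambda$ is constant, then minimising over one column of $A$ with the other held fixed shows that $\kappa_f(\nu)=\sqrt{1-\lambda^2}$. By Theorem~\ref{thmpaths}, the relaxed energy of a jump can thus be an arbitrarily small fraction of the energy of the best one-dimensional transition, for suitable $\lambda$ and a suitable weight.
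\end{example}

\begin{thebibliography}{99}

\bibitem{A93}
G.~Alberti.
\newblock {\em Rank one property for derivatives of functions with bounded variation.}
\newblock Proc. Roy. Soc. Edinburgh Sect. A, 123:239--274, 1993.

\bibitem{AB90}
L.~Ambrosio and A.~Braides.
\newblock {\em Functionals defined on partitions in sets of finite perimeter II: semicontinuity, relaxation and homogenization.}
\newblock J. Math. Pures Appl., 69:307--333, 1990.

\bibitem{ADM92}
L.~Ambrosio and G.~Dal Maso.
\newblock {\em On the relaxation in $\BV(\Omega;\mbR^m)$ of quasi-convex integrals.}
\newblock J. Funct. Anal., 109:76--97, 1992.

\bibitem{AP93}
L.~Ambrosio and D.~Pallara.
\newblock {\em Integral representations of relaxed functionals on $\BV(\mbR^n,\mbR^k)$ and polyhedral approximation.}
\newblock Indiana Univ. Math. J., 42:295--321, 1993.

\bibitem{AG91}
P.~Aviles and Y.~Giga.
\newblock {\em Variational integrals on mappings of bounded variation and their lower semicontinuity.}
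\newblock Arch. Ration. Mech. Anal., 115:201--255, 1991.

\bibitem{B55}
H.~Busemann.
\newblock {\em The Geometry of Geodesics.}
\newblock Academic Press, 1955.

\bibitem{D08}
B.~Dacorogna.
\newblock {\em Direct Methods in the Calculus of Variations.}
\newblock Springer, 2nd edition, 2008.

\bibitem{DM80}
G.~Dal Maso.
\newblock {\em Integral representation on $\BV(\Omega)$ of $\Gamma$-limits of variational integrals.}
\newblock Manuscripta Math., 30:387--416, 1980.

\bibitem{FM93}
I.~Fonseca and S.~M\"uller.
\newblock {\em Relaxation of quasiconvex functionals in $\BV(\Omega,\mbR^p)$ for integrands $f(x,u,\nabla u)$.}
\newblock Arch. Ration. Mech. Anal., 123:1--49, 1993.

\bibitem{FR92}
I.~Fonseca and P.~Rybka.
\newblock {\em Relaxation of multiple integrals in the space $\BV(\Omega,\mbR^p)$.}
\newblock Proc. Roy. Soc. Edinburgh Sect. A, 121:321--348, 1992.

\bibitem{H03}
G.~Hamel.
\newblock {\em \"Uber die Geometrieen, in denen die Geraden die K\"urzesten sind.}
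\newblock Math. Ann., 57:231--264, 1903.

\bibitem{H76}
M.~W. Hirsch.
\newblock {\em Differential Topology.}
\newblock Springer, 1976.

\bibitem{KK16}
B.~Kirchheim and J.~Kristensen.
\newblock {\em On rank one convex functions that are homogeneous of degree one.}
\newblock Arch. Ration. Mech. Anal., 221:527--558, 2016.

\bibitem{KR10}
J.~Kristensen and F.~Rindler.
\newblock {\em Relaxation of signed integral functionals in BV.}
\newblock Calc. Var. Partial Differential Equations, 37:29--62, 2010.

\bibitem{P79}
A.~V. Pogorelov.
\newblock {\em Hilbert's Fourth Problem.}
\newblock Winston \& Sons, 1979.

\bibitem{RS15}
F.~Rindler and G.~Shaw.
\newblock {\em Strictly continuous extension of functionals with linear growth to the space BV.}
\newblock Q. J. Math., 66:953--978, 2015. arXiv:1312.4554.

\bibitem{RS19}
F.~Rindler and G.~Shaw.
\newblock {\em Liftings, Young measures, and lower semicontinuity.}
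\newblock Arch. Ration. Mech. Anal., 232:1227--1328, 2019. arXiv:1708.04165.

\end{thebibliography}

\end{document}
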